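# Spontaneous order without a boundary: an energy criterion and the true Onsager state of a spherical superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanai and Guo found no Onsager vortex clusters in simulations of a spherical condensate, and concluded that spontaneous order is caused by vortices escaping through a boundary. We replace this dichotomy by an exact criterion for the vortex model. Continued vortex loss, by either channel, forces order if the sound energy per lost vortex stays a fixed margin below the initial energy per vortex, which grows as the logarithm of the system size. Order is excluded if the loss reaches that threshold. We then determine the ordered state on a sphere with zero angular momentum. At high energy it is neither the quadrupole nor the sandwich state proposed earlier. We prove that the maximum mean-field entropy is $-2\mathcal E-2\ln\mathcal E+O(1)$ at scaled energy $\mathcal E$, and that it belongs to a single cluster shielded by a halo of opposite sign. The quadrupole moment of this state tends to zero. We also show that the configuration of highest energy is a close dipole of clusters, with nearly twice the energy of the quadrupole.

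---

A bounded two-dimensional (2D) fluid offers its vortices only a finite phase space. Onsager deduced that like-signed vortices must gather at high energy [1], and such Onsager vortex (OV) clusters have been observed in planar Bose-Einstein condensates (BECs) [2]. They can also appear without any driving. Simula, Davis and Helmerson attributed this to evaporative heating, in which annihilations leave nearly the same energy to fewer vortices [3].

Kanai and Guo challenged that explanation [4]. Their Gross-Pitaevskii simulations produced clusters in a disk and a box, but not in a spherical shell or a periodic square. They concluded that annihilation radiates too much sound, and that escape through the boundary is the true mechanism. Other work suggests that the scales matter: sound is a small correction in a dilute vortex gas [5], and clustering in simulations depends on the vortex spacing and the healing length [6].

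The ordered state on a sphere is also unsettled. At zero angular momentum, Ref. [4] excluded dipoles and identified a quadrupole of four clusters as the limiting configuration. Chen and Yu later argued that the entropy is maximized, up to the highest energies, by a *sandwich* with one sign at both poles and the other around the equator [7]. Both states are symmetric under $x\to-x$.

In this Letter, we first give a criterion for order that makes no reference to a boundary. We then show that both proposed states fail at high energy, and identify what replaces them. All proofs are in the Supplemental Material.

**Model:** We measure lengths in units of the sphere radius $R$ and energies in units of $\rho_0\kappa^2/4\pi$, where $\rho_0$ is the density and $\kappa$ the quantum of circulation. There are $N=2k$ vortices at unit vectors $x_i$, with charges $s_i=\pm1$ summing to zero and chord distances $r_{ij}$. For a core radius $\xi\ll1$, their energy is

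$$
E=\sum_{i,j}s_is_jK(r_{ij}),\qquad K(r)=\frac12\ln\frac{4+\xi^2}{r^2+\xi^2}. \tag{1}
$$

The self-energy is $\Lambda=K(0)\simeq\ln(2/\xi)$. For well-separated cores $E\simeq N\Lambda+H$, where

$$
H=\sum_{i\ne j}s_is_j\ln(2/r_{ij}) \tag{2}
$$

is the Hamiltonian of Ref. [4] up to a constant depending on $N$. The angular momentum is proportional to $\sum_is_ix_i$.

The initial state has $N_0$ vortices and energy $E_0=N_0\varepsilon_0$. For independent random positions, the mean of $\varepsilon_0$ is $\Lambda-\frac12+o(1)$. Everything lost to sound, whether in annihilation bursts or through later drag, is counted in $E_0-E$. We measure large-scale order by the multipoles $M_l$, defined by $M_l^2=(2l+1)\sum_{i,j}s_is_jP_l(x_i\cdot x_j)$.

**Criterion for order:** The first result needs no assumption of equilibrium.

**Theorem 1.** *Let the initial state evolve in any manner into a neutral state of $N$ vortices.*

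*(a) If $E_0-E\le w(N_0-N)$ with $0\le w<\varepsilon_0$, then some circular cap carries a net charge of magnitude at least*

$$
\frac{N_0}{N}\,\frac{\varepsilon_0-w}{\Lambda}. \tag{3}
$$

*This is at least $\theta N$ once $N^2\le N_0(\varepsilon_0-w)/\theta\Lambda$.*

*(b) If $E_0-E\ge\varepsilon_0(N_0-N)$, then $(M_l/N)^2\le\varepsilon_0/\lambda_lN$ for every $l\ge1$. Here $\lambda_l>0$, and $\lambda_l\to1/[2l(l+1)]$ as $\xi\to0$.*

*(c) Removing an opposite-signed pair at arc separation $d$ lowers $E$ by at most $\ln(1+d^2/\xi^2)+2ud$. Here $u$ is the largest speed induced on that arc by the other vortices, in units of $\kappa/2\pi R$.*

The threshold is therefore $w=\varepsilon_0$. Below it, continued evaporation forces a macroscopic separation of charge. At or above it, the multipoles per vortex are small whenever $N\gg\varepsilon_0$.

A wall does not change the threshold. The flow on a hemisphere with a free-slip wall is that of a mirror-antisymmetric configuration on the sphere, and an escape is an annihilation with the image. Theorem 1 applies to this doubled configuration as it stands, so the two channels differ only through their values of $w$.

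Part (c) limits the cost of annihilation itself. Take $d\le\xi$ and $u\le1/\xi$, the latter being the scale of the sound speed. Even if the whole energy of each pair is radiated, $w\le1+\frac12\ln2<1.35$ for every system size, while $\varepsilon_0$ grows as $\ln(1/\xi)$. In this model the bursts alone cannot prevent order in a large shell. For the conclusion of Ref. [4] to extend to such shells, either annihilation must stall or drag must remove a further energy close to $\ln(1/\xi)$ per lost vortex.

**The ordered state:** We now ask where evaporation leads if the vortices equilibrate between annihilations. Rapid equilibration of point vortices on a sphere is supported by simulations [8]. We use the mean-field theory of Joyce and Montgomery [9], as in Ref. [7].

Integrals are taken with respect to normalized area, and $n_\pm$ are the probability densities of the two species. Define

$$
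g(x,y)=\ln\frac{2}{|x-y|}-\frac12,\qquad \langle f,f'\rangle=\iint f(x)g(x,y)f'(y),\qquad \|f\|^2=\langle f,f\rangle .
$$

The scaled energy and the entropy deficit are

$$
\mathcal E=\|n_+-n_-\|^2,\qquad I=\int n_+\ln n_++\int n_-\ln n_- . \tag{4}
$$

A state has statistical weight $e^{-kI}$, and $\mathcal E$ corresponds to $H/k^2$. (The energy in Ref. [7] is $\mathcal E/4\pi$.) Zero angular momentum means that the centroids $a_\pm=\int x\,n_\pm$ coincide. Let $I_*(\mathcal E)$ be the infimum of $I$ at energy $\mathcal E$ under this constraint. We write $A\asymp B$ when $A/B$ lies between two positive universal constants.

**Theorem 2.** *(a) For all $\mathcal E\ge2$,*

$$
-6\le I_*(\mathcal E)-2\mathcal E-2\ln\mathcal E\le3. \tag{5}
$$

*(b) For $\mathcal E\ge2.6$, every state with $n_\pm(-x)=n_\pm(x)$ has*

$$
I-I_*\ge\tfrac43\mathcal E-3.42>0 .
$$

*In particular, neither the quadrupole nor the sandwich maximizes the entropy.*

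*(c) For large $\mathcal E$, every zero-angular-momentum state with $I\le I_*+1$ has the following form, up to exchanging the signs. There are points $p_\pm$ and radii*

$$
\delta_+\asymp\mathcal E^{-1/2}e^{-\mathcal E},\qquad \delta_-\asymp\mathcal E^{-1/2}, \tag{6}
$$

*such that $\int n_\pm\,\big|\ln(|x-p_\pm|/\delta_\pm)\big|=O(1)$. The point $p_+$ lies within $O(1/\mathcal E)$ of the centroid of $n_-$. A fraction $\asymp1/\mathcal E$ of the positive vortices lies at a distance of order one from $p_+$. Every fixed multipole moment of $n_+-n_-$ is $O(1/\mathcal E)$.*

We call this state a *shielded monopole*. One species collapses into an exponentially small core, and the other surrounds it as a halo. The few vortices expelled from the core cancel the angular momentum. The state wins because a single cluster stores energy at half the entropy cost of two antipodal ones, while the constraint costs only $2\ln\mathcal E$.

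If the mean loss per vortex is $w$, then $H=(N_0-N)(\varepsilon_0-w)-N(\Lambda-\varepsilon_0)$. For $1\ll N\ll N_0$ this gives

$$
\mathcal E\simeq4N_0(\varepsilon_0-w)/N^2 . \tag{7}
$$

The equilibrium state has therefore lost its antipodal symmetry by the time $N$ falls to about $1.24\sqrt{N_0(\varepsilon_0-w)}$.

Theorem 2 also affects how such order should be detected. First, the quadrupole moment, used as the order parameter in Refs. [4,7], tends to zero in the most strongly ordered states.

Second, the supercondensation temperature changes. A canonical ensemble maximizes $\beta\mathcal E-I$, and the normalized temperature of Ref. [4] is $\tilde T=-1/(2\beta)$. By Eq. (5), this functional is unbounded exactly when $\beta>2$. Collapse thus occurs at $\tilde T=-1/4$, as in the disk, rather than at $-1/16$ [4] or $-1/8$ [7].

Third, the ensembles are inequivalent. For $\beta\le2$, the uniform state beats every state with $\mathcal E>e^3$, so no canonical equilibrium has such an energy. Moreover, $I_*-2\mathcal E$ diverges sublinearly, so the entropy is not concave on any half-line. Related symmetry breaking and inequivalence are known for vortices of one sign in planar domains [10,11].

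**Complementary tests:** Two further results probe the idealizations behind Theorem 2. In the first, we relax the constraint to $|a_+-a_-|\le\ell$, since a simulation has only nearly zero angular momentum. Uniformly for $0\le\ell\le1/12$ and $\mathcal E\ge2$, the minimum entropy deficit becomes

$$
I_*(\mathcal E,\ell)=2\mathcal E-2\ln(\ell+1/\mathcal E)+O(1). \tag{8}
$$

The limiting temperature is unchanged, and Theorem 2(b) continues to hold.

In the second, we drop the mean-field limit and ask for the highest energy that finite cores allow.

**Theorem 3.** *Fix $k\ge3$, and consider configurations with $\sum_is_ix_i=0$ and all $r_{ij}\ge\xi$. As $\xi\to0$,*

$$
\max H=2(k-1)(k-2)\ln(1/\xi)+O(1). \tag{9}
$$

*Any configuration within $O(1)$ of this maximum contains a cluster of $k-1$ vortices and a cluster of $k-1$ antivortices. Each has diameter $O(\xi)$, and their centroids are at most $2/(k-1)$ apart.*

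The quadrupole reaches only $k(k-2)\ln(1/\xi)+O(1)$, smaller by a factor that approaches 2 for large $k$. Zero angular momentum therefore does not forbid a dipole of clusters. If the clusters are close, one remaining vortex pair cancels their angular momentum.

In summary, the threshold for spontaneous order is set by the sound energy per lost vortex, with or without a wall. On a sphere, the high-energy equilibrium is a shielded monopole and the energy maximum is a close dipole.

These are results for the vortex model. We have not computed $w$ from the Gross-Pitaevskii equation or proved that annihilation continues to a given $N$, so we do not dispute the simulations of Ref. [4]. Nor do we dispute the sandwich state near the onset of clustering. The monopole regime requires $N\gg\mathcal E$ and $\delta_+\gg\xi\sqrt N$, and hence shells considerably larger than the one simulated in Ref. [4].

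---

# Supplemental Material

## Energy budget

We prove Theorem 1. Let $q_i(r)$ be the net charge within chord distance $r$ of vortex $i$, including that vortex. Since $K(r)=\int_r^2r'\,dr'/(r'^2+\xi^2)$,

$$
\frac{E}{N\Lambda}=\frac1N\sum_i\int_0^2s_iq_i(r)\,\frac{r\,dr}{\Lambda(r^2+\xi^2)} . \tag{S1}
$$

Such decompositions of a Coulomb energy over balls are standard [12]. The weight in Eq. (S1) integrates to one, so some cap has $|q_i(r)|\ge E/N\Lambda$. The hypothesis of (a) gives $E\ge N_0(\varepsilon_0-w)$, which proves (a).

For (b), write $K=\text{const}-\frac12\ln(z_0-x\cdot y)$ with $z_0=1+\xi^2/2$. Integrating Heine's formula $(z-x\cdot y)^{-1}=\sum_l(2l+1)Q_l(z)P_l(x\cdot y)$ over $z$, and using neutrality, we obtain

$$
E=\sum_{l\ge1}\lambda_lM_l^2,\qquad \lambda_l=\frac12\int_{z_0}^\infty Q_l(z)\,dz>0 .
$$

Each $M_l^2$ is nonnegative by the addition theorem, and $\int_1^\infty Q_l\,dz=1/[l(l+1)]$. The hypothesis of (b) gives $E\le N\varepsilon_0$, which proves (b).

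For (c), let $\Psi(x)=\sum_js_jK(|x-x_j|)$ be the stream function of the other vortices. Removing a pair at $x_\pm$ lowers $E$ by exactly

$$
\ln\big(1+|x_+-x_-|^2/\xi^2\big)+2\big[\Psi(x_+)-\Psi(x_-)\big].
$$

The first term is at most $\ln(1+d^2/\xi^2)$ and the second is at most $2ud$. ∎

## An entropy inequality

The kernel $g$ has mean zero and inverts $-2\Delta$ on functions of mean zero, so $\|f\|^2\ge0$. For a probability density $n$ of finite entropy, define

$$
I[n]=\int n\ln n,\qquad D[n]=I[n]-2\|n\|^2 .
$$

We use four published facts.

- **(F1)** $D[n]\ge0$, and $D$ is unchanged when $n$ is pushed forward by a conformal map of the sphere. This is the logarithmic Hardy-Littlewood-Sobolev inequality [13].
- **(F2)** If $v\in H^1$ and $\int x\,e^v=0$, then $\ln\int e^v\le\frac18\int|\nabla v|^2+\int v$ [14].
- **(F3)** Every density can be pushed forward conformally to one with centroid zero [15].
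- **(F4)** The Gibbs inequality: $\int nv\le I[n]+\ln\int e^v$.

The idea that control of the centroid improves such inequalities is due to Aubin [16], and centroid-dependent versions appear in Refs. [17,18]. We need a gain in the coefficient of the energy that vanishes linearly as the centroid approaches the sphere, and we prove it directly.

**Lemma 1.** *Let $a=\int xn$ and $m=(1-|a|)/2$. Then*

$$
D[n]\ge\tfrac23m\big(\|n\|^2+\tfrac12\big)-1.2 . \tag{S2}
$$

*Proof.* Take a function $0\le\varphi\le1$ with $M=\int\varphi n\in(0,1)$. Put $n_1=(1-\varphi)n/(1-M)$ and $n_2=\varphi n/M$. Superadditivity of $y\ln y$ and expansion of the quadratic form give

$$
I[n]\ge(1-M)I[n_1]+MI[n_2]-\ln2,
$$

$$
\|n\|^2=(1-M)\|n_1\|^2+M\|n_2\|^2-M(1-M)\|n_1-n_2\|^2 .
$$

We have $M(1-M)(n_2-n_1)=(\varphi-M)n$. Applying (F1) to $n_1$ and $n_2$ therefore yields

$$
D[n]+\ln2\ge\frac{2\|(\varphi-M)n\|^2}{M(1-M)} . \tag{S3}
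$$

Choose Cartesian axes with $a=(1-2m)\hat z$, and set $t=(1-x_3)/2$, so that $\int tn=m$. Add Eq. (S3) for the three choices $\varphi=(1-x_j)/2$. With $\Phi=\big(x_1,x_2,(t-m)/\sqrt m\big)$ and $r=|x-y|$, this gives

$$
3D[n]+3\ln2\ge2\iint n(x)n(y)\,\Phi(x)\cdot\Phi(y)\,\ln\frac2r . \tag{S4}
$$

We have replaced $g$ by the nonnegative kernel $\ln(2/r)$, which is allowed because $\int\Phi n=0$.

Since $m\le\frac12$,

$$
|\Phi|^2=m+2t+(1/m-4)t^2\ge m .
$$

Since $|t(x)-t(y)|\le r/2$,

$$
|\Phi(x)-\Phi(y)|^2\le r^2+r\,\frac{t(x)+t(y)}{2m}.
$$

Thus $\Phi(x)\cdot\Phi(y)\ge m-\frac12r^2-r[t(x)+t(y)]/4m$. Both $r^2\ln(2/r)$ and $r\ln(2/r)$ are at most $2/e$. The double integral in Eq. (S4) is therefore at least $m(\|n\|^2+\frac12)-2/e$. Finally, $4/(3e)+\ln2<1.2$. ∎

## Bounds on the maximum entropy

We prove Theorem 2(a), Theorem 2(b) and Eq. (8). Write $W=\langle n_+,n_-\rangle$. Then

$$
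I-2\mathcal E=D[n_+]+D[n_-]+4W . \tag{S5}
$$

Since $g\ge-\frac12$,

$$
\|n_+\|^2+\|n_-\|^2+1=\mathcal E+2W+1\ge\mathcal E . \tag{S6}
$$

For any two densities with centroids $a$ and $a'$, Jensen's inequality gives

$$
\langle n,n'\rangle\ge-\frac12-\frac12\ln\frac{1-a\cdot a'}{2}. \tag{S7}
$$

*Lower bound.* At zero angular momentum the two species share the same $a$ and $m$, and $(1-|a|^2)/2\le2m$. Equations (S2) and (S5)–(S7) give

$$
I-2\mathcal E\ge\tfrac23m\mathcal E-2\ln(2m)-4.4 . \tag{S8}
$$

The right side is smallest at $m=3/\mathcal E$, where it equals $2\ln\mathcal E-2\ln6-2.4>2\ln\mathcal E-6$.

If only $|a_+-a_-|\le\ell$, label the species so that $\|n_+\|\ge\|n_-\|$, and let $m=(1-|a_+|)/2$. Then $D[n_+]\ge m\mathcal E/3-1.2$ and $D[n_-]\ge0$. Also

$$
\frac{1-a_+\cdot a_-}{2}\le2m+\frac\ell2\le2(1+m\mathcal E)(\ell+1/\mathcal E).
$$

The function $y/3-2\ln(1+y)$ is bounded below for $y\ge0$, so Eqs. (S5) and (S7) give the lower bound in Eq. (8).

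*Upper bound.* For axisymmetric states, the area element is $dt$ and $\Delta=\partial_t\,t(1-t)\,\partial_t$. With $q(t)=\int_0^t(n_+-n_-)\,dt'$, the energy is

$$
\frac12\int_0^1\frac{q(t)^2}{t(1-t)}\,dt . \tag{S9}
$$

Fix $\mathcal E\ge2$, $\frac23\le c<1$ and $0\le\ell\le\frac1{12}$, and define

$$
\ln\frac1\sigma=\frac{2\mathcal E+2c-\frac12}{c^2}-\frac12,\qquad h=\frac{1-c^2+\ell}{1-c\sigma}.
$$

Then $\sigma<0.014$ and $h<\frac23\le c$. Take the trial state

$$
n_+=\frac{c}{\sigma h}\,\mathbf 1_{[0,\sigma h]}+\mathbf 1_{[c,1]},\qquad n_-=\frac1h\,\mathbf 1_{[0,h]} .
$$

Its centroids differ by $h-c\sigma h-(1-c^2)=\ell$. By Eq. (S9), twice its energy is at least

$$
\int_0^h\frac{q^2}{t}\,dt=c^2\ln\frac1\sigma+\frac{c^2}2-2c+\frac12+c\sigma\ge2\mathcal E .
$$

Replacing $n_\pm$ by $1+\gamma(n_\pm-1)$, with a suitable $\gamma\in(0,1]$, makes the energy exactly $\mathcal E$. This does not increase the angular momentum or, by convexity, $I$.

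The trial state has $I=c\ln(c/\sigma)-(1+c)\ln h$. Hence

$$
I_*(\mathcal E,\ell)\le\frac{2\mathcal E-\frac12}{c}+2-\frac c2+c\ln c-(1+c)\ln(1-c^2+\ell). \tag{S10}
$$

Choose $c=\mathcal E/(\mathcal E+1)$. Then $2\mathcal E/c=2\mathcal E+2$, $c+1/c\ge2$ and $1-c^2\ge1/\mathcal E$, so

$$
I_*(\mathcal E,\ell)\le2\mathcal E+3-2\ln(\ell+1/\mathcal E).
$$

This completes the proofs of Eqs. (5) and (8).

*Antipodally symmetric states.* For even $n$, the function $v(x)=8\int g(x,y)n(y)$ is even and has mean zero. It satisfies $\int nv=8\|n\|^2$ and $\int|\nabla v|^2=32\|n\|^2$. Thus (F2) and (F4) give $I[n]\ge4\|n\|^2$.

Next, $|x-y|\,|x+y|\le2$ implies $g(x,y)+g(x,-y)\ge\ln2-1$. For even densities this gives $2W\ge\ln2-1$, and therefore

$$
I\ge4(\mathcal E+2W)\ge4\mathcal E-4(1-\ln2)>4\mathcal E-1.23 .
$$

On the other hand, Eq. (S10) with $c=\frac34$ and $\ell=0$ gives $I_*\le\frac83\mathcal E+2.19$. Subtracting proves Theorem 2(b). ∎

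## Structure of the ordered state

**Lemma 2.** *If $D[n]=O(1)$, there are a point $p$ and a radius $\delta\le1$ such that*

$$
\int n\,\Big|\ln\frac{|x-p|}{\delta}\Big|=O(1),\qquad \|n\|^2=\ln\frac1\delta+O(1). \tag{S11}
$$

*Proof.* By (F3), $n$ is the conformal image of a density $\tilde n$ with centroid zero. After absorbing a rotation or reflection into $\tilde n$, the map is $\zeta\mapsto\delta\zeta$ with $\delta\le1$, in a stereographic coordinate $\zeta$ centered at some point $p$.

By (F1) and Lemma 1 with $m=\frac12$, we have $\|\tilde n\|^2=O(1)$, and hence $I[\tilde n]=O(1)$. The function $\max(|\zeta|,1/|\zeta|)$ is integrable on the sphere, so (F4) gives $\int\tilde n\,\big|\ln|\zeta|\big|=O(1)$.

The image of $\zeta$ lies at chord distance $2\delta|\zeta|/\sqrt{1+\delta^2|\zeta|^2}$ from $p$, which gives the first estimate. The Jacobian of the map is

$$
J=\frac{\delta^2(1+|\zeta|^2)^2}{(1+\delta^2|\zeta|^2)^2}.
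$$

Thus $I[n]=I[\tilde n]-\int\tilde n\ln J=2\ln(1/\delta)+O(1)$. The second estimate follows from $2\|n\|^2=I[n]-D[n]$. ∎

We now prove Theorem 2(c). By Eq. (5), the hypothesis implies $I-2\mathcal E\le2\ln\mathcal E+4$.

*Overall size.* Equation (S8) bounds $\frac23m\mathcal E-2\ln(m\mathcal E)$ from above, so $m\asymp1/\mathcal E$. Equation (S7) then gives $4W\ge2\ln\mathcal E-O(1)$. Together with Eq. (S5) and (F1), this yields

$$
D[n_\pm]=O(1),\qquad W=\tfrac12\ln\mathcal E+O(1). \tag{S12}
$$

Both species satisfy $\int|x-\hat z|^2n_\pm=4m$. Expand a smooth function $f$ about $\hat z$. Its constant and linear terms integrate to zero against $n_+-n_-$, so $\int f\,(n_+-n_-)=O(m)$. This proves the claim about multipoles.

*The two radii.* Apply Lemma 2 to both species, labeled so that $\delta_+\le\delta_-$. Since $\|n_+\|^2+\|n_-\|^2=\mathcal E+2W$,

$$
\delta_+\delta_-\asymp e^{-\mathcal E}/\mathcal E . \tag{S13}
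$$

Equation (S7) with $n=n'=n_-$ gives $\delta_-=O(\sqrt m)$. For the reverse bound we use Markov's inequality in Eq. (S11):

$$
\int_{|x-p_\pm|>r}n_\pm\le\frac{C}{\ln(r/\delta_\pm)}\qquad(r>\delta_\pm). \tag{S14}
$$

Suppose that $\delta_-/\sqrt m\to0$ along a sequence of states, and choose $r$ with $\delta_-\ll r\ll\sqrt m$. Each species then has mass $\epsilon_\pm=o(1)$ outside its cap of radius $r$. Since $\int(x-a)n_\pm=0$ and $\int|x-a|^2n_\pm\le4m$, the Cauchy-Schwarz inequality gives

$$
|p_\pm-a|\le r+\frac{2\sqrt{\epsilon_\pm m}}{1-\epsilon_\pm}=o(\sqrt m).
$$

All but a fraction $o(1)$ of the opposite-signed pairs therefore have $|x-y|=o(\sqrt m)$. The positive part of $\ln(|x-y|/\sqrt m)$ has mean at most $\iint n_+n_-|x-y|^2/m\le8$. The mean of this logarithm thus tends to $-\infty$, so $W-\frac12\ln(1/m)\to\infty$. This contradicts Eq. (S12). Hence $\delta_-\asymp\sqrt m$, and Eq. (S13) gives Eq. (6).

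*The expelled vortices.* By Eq. (S14), the mass of $n_+$ farther than $e^{-\mathcal E/2}$ from $p_+$ is $O(1/\mathcal E)$. It follows that $|p_+-a|=O(1/\mathcal E)$, where $a$ is also the centroid of $n_-$.

On the other hand, $\int|x-p_+|^2n_+=2-2p_+\cdot a\ge4m$. Distances below $r_0$ contribute at most $e^{-\mathcal E}+Cr_0^2/\mathcal E$ to this integral. That is less than $2m$ for a small fixed $r_0$ and large $\mathcal E$. Since $|x-p_+|^2\le4$, a mass of at least $m/2$ lies beyond $r_0$. ∎

## Highest-energy configuration

We prove Theorem 3; constants may depend on $k$. Write

$$
H=\int_\xi^2A(r)\,\frac{dr}r,\qquad A(r)=\sum_{i\ne j}s_is_j\,\mathbf 1[r_{ij}<r].
$$

The two species have a common centroid $a$. Put $b^2=2(1-|a|^2)$. Within either species, $\sum_{i,j}r_{ij}^2=k^2b^2$ and $\sum_i|x_i-a|^2=kb^2/2$. We distinguish three ranges of $r$.

- For $r<b/k$, join like-signed vortices that are closer than $r$. Neither of the two graphs is connected, since otherwise all distances in that species would be less than $b$. A disconnected graph on $k$ vertices has at most $(k-1)(k-2)$ ordered adjacent pairs, with equality only for a clique of size $k-1$ and an isolated vertex. Hence $A\le A_*\equiv2(k-1)(k-2)$.
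- For $b/k\le r\le kb$, we have $A\le2k^2$. This range has logarithmic length $2\ln k$.
- For $r>kb$, all pairs are counted, because every distance is at most $\sqrt{2k}\,b$. Hence $A=-2k$.

It follows that $H\le A_*\ln(2/\xi)+4k^2\ln k$.

To attain this bound up to $O(1)$, put $\alpha=1/(2k)$ and $p_\pm=(\pm\alpha,0,\sqrt{1-\alpha^2})$. Center a regular $(k-1)$-gon of side $\xi$ and charge $\pm$ on each $p_\pm$; for $k=3$, use two points at distance $\xi$. The vertices of each polygon sum to $\nu p_\pm$ for some $\nu\le k-1$. Place the remaining two vortices at

$$
y_\pm=\big(\mp\nu\alpha,\,0,\,-\sqrt{1-\nu^2\alpha^2}\big).
$$

Then $\sum_is_ix_i=0$. All distances other than those within a polygon are bounded below as $\xi\to0$, so $H=A_*\ln(1/\xi)+O(1)$. This proves Eq. (9).

Finally, suppose $H$ is within $O(1)$ of the maximum. Since $A$ is an integer and can exceed $A_*$ only in the middle range, the set of $r\in(\xi,2)$ with $A(r)<A_*$ has bounded logarithmic length. Some $r=O(\xi)$ in the first range therefore has $A(r)=A_*$, and both species contain a clique of size $k-1$ at that scale.

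Let $\bar x_\pm$ be the centroids of the cliques and $y_\pm$ the remaining vortices. Zero angular momentum gives $(k-1)(\bar x_+-\bar x_-)=y_--y_+$, so $|\bar x_+-\bar x_-|\le2/(k-1)$. ∎
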